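\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On the iterative construction of measure solutions of quadratic BSDEs: the critical constant $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Ankirchner, Imkeller and Popier constructed measure solutions of Lipschitz BSDEs by alternating martingale representation and Girsanov's theorem. We study this iteration for quadratic generators such as $\alpha|z|^2$. If $\ell$ is the oscillation of the terminal variable, the critical value of $\alpha\ell$ is $\pi$. Below it the iteration converges for all uniformly continuous terminal functionals and for smooth exit problems in every dimension, and it is locally stable for all bounded terminal variables. For every terminal variable with two values it converges if and only if $\alpha\ell\le\pi$. Beyond $\pi$, none of its accumulation points is then a measure solution. The main tool is a sharp inequality for conductivity equations whose constant depends neither on the domain nor on the dimension. We also find the exact stability threshold of Picard's iteration. Finally, a slowly growing bound on the drift restores convergence for large terminal variables and, for convex generators, for unbounded ones.
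\end{abstract}

\section*{Introduction}

The basic way to solve a backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad t\in[0,T],
\end{equation}
is to replace it by a sequence of linear equations. For Lipschitz generators this is the Picard iteration of Pardoux, Peng \cite{pp}. For generators of quadratic growth, Kobylanski \cite{kob} and Briand, Hu \cite{bh} obtained solutions by monotone approximation instead. Tevzadze \cite{tev} showed that Picard's map is still a contraction if $\xi$ is small, and reached large $\xi$ by cutting it into small pieces.

Ankirchner, Imkeller and Popier \cite{aip} proposed another linearization. They write $f(s,z)=z\cdot g(s,z)$ and look for a {\em measure solution}: a probability $\Q$ under which $W$ has drift $g(\cdot,Z)$ and $Y=\E^\Q(\xi|\cF_\cdot)$. To find it they condition $\xi$ under the current measure, read off the control process, insert it into $g$, and change measure again. Each iterate is a conditional expectation of $\xi$ and so stays between the bounds of $\xi$. This makes the scheme a natural candidate for a construction which needs no smallness. Although quadratic generators are the subject of \cite{aip}, the iteration is analysed there only for Lipschitz ones, and its extension to quadratic equations with unbounded $\xi$ is left open. Fromm, Imkeller, Zhang \cite{fiz} later obtained measure solutions for quadratic generators from comparison and stability arguments. To our knowledge the behaviour of the iteration itself has remained unknown, even for $f(z)=\alpha|z|^2$.

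We show that it has a sharp threshold. Let $f(z)=\alpha|z|^2$ and $\ell=\operatorname{ess\,sup}\xi-\operatorname{ess\,inf}\xi$.
\begin{itemize}
\item If $\alpha\ell<\pi$, the iteration converges for every uniformly continuous functional $\xi$ of the path. This holds for every deterministic $\alpha$-Lipschitz $g$, without convexity (Theorem \ref{thm:uc}).
\item If $\alpha\ell\le\pi$, it converges whenever $\xi$ is a smooth function of the exit position from a smooth bounded domain, in any dimension (Theorem \ref{thm:exit}).
\item If $\xi$ takes two values, it converges if and only if $\alpha\ell\le\pi$. For $\alpha\ell>\pi$ the measures still have accumulation points, but none of them is a measure solution (Theorem \ref{thm:two}).
\item For arbitrary bounded $\xi$, local stability is governed by a conditional Novikov condition, which always holds if $\alpha\ell<\pi$. For Picard's iteration the corresponding sharp bound is $\alpha\ell<\pi\sqrt{2/7}$ (Theorem \ref{thm:local}).
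\end{itemize}

The global results for the second and third class rest on the following inequality. Suppose that $\dv(a\nabla u)=\dv(ae^\delta\nabla v)=0$ in a domain, that $u=v$ and $\delta=0$ on its boundary, and that $u,v$ take values in an interval of length $\ell$. Then
$$\int a\,|\nabla v-\nabla u|^2\le\Big(\frac{\ell}{2\pi}\Big)^2\int a\,|\nabla\delta|^2 .$$
There is no restriction on the size of $\delta$. In dimension one this is equivalent to an inequality of Exner, Harrell, Loss \cite{ehl}, a form of the planar Blaschke--Santal\'o inequality. We know of no earlier version in higher dimension.

Our results fall short of a complete description in two respects. For {\em all} bounded measurable $\xi$ we prove convergence from the starting measure $\prb$ only if $\alpha\ell\le2/5$. Between $2/5$ and $\pi$ we have a uniform bound and local stability, but no global theorem outside the three classes above. Also, we do not know whether $\pi$ is optimal within the class of uniformly continuous functionals.

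The material is arranged as follows. Section \ref{s1} defines the iteration and treats general generators. Section \ref{s2} contains the inequality and the sharp results for $f(z)=\alpha|z|^2$. In Section \ref{s3} we compute the spectrum of the linearized iteration. In Section \ref{s4} we show that bounding the drift in step $n$ by a multiple of $(\log n)^{1/3}$ removes the restriction on $\ell$. This also extends the construction to unbounded terminal variables.

\section{The measure iteration: Definition and first convergence results}\label{s1}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\cF_t)$. We write $\E_\sigma$ for conditional expectation given $\cF_\sigma$. The BMO norm of a predictable process $U$ is defined by
$$\|U\|^2=\sup_\sigma\Big\|\E_\sigma\int_\sigma^T|U_s|^2ds\Big\|_\infty ,$$
where $\sigma$ runs over stopping times. The same norm under a measure $\Q$ is written $\|U\|_\Q$. The {\em measure with kernel} $\theta$ has density $\mathcal E(\int\theta\,dW)_T$ with respect to $\prb$. We use the following facts from Kazamaki \cite{kaz}, Chapters 2 and 3.
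\begin{itemize}
\item[(B1)] If $\|\theta\|\le B$, the measure with kernel $\theta$ is a probability equivalent to $\prb$. Its density satisfies a reverse H\"older inequality, and its BMO norm is equivalent to that of $\prb$. The exponent and the constants depend only on $B$.
\item[(B2)] $\E_\sigma\big(\int_\sigma^T|U||V|\,ds\big)^k\le k!\,\|U\|^k\|V\|^k$ for integers $k\ge1$.
\end{itemize}
We consider generators $f(s,z)=z\cdot g(s,z)$ satisfying, for constants $\alpha>0$ and $c\ge0$,

\medskip\noindent{\bf Assumption (H)}: $g:\Omega\times[0,T]\times\R^d\to\R^d$ is predictable for fixed $z$, and
$$|g(s,0)|\le c,\qquad |g(s,z)-g(s,z')|\le\alpha|z-z'|.$$

A solution $(Y,Z)$ of (\ref{bsde}) {\em extends to a measure solution} $(Y,Z,\Q)$ if the measure $\Q$ with kernel $\theta=g(\cdot,Z)$ is a probability and $Y_t=\E^\Q_t\xi$. We then put $W^\Q=W-\int\theta\,ds$.

Until Section \ref{s4} the variable $\xi$ is bounded, with oscillation $\ell>0$. Then (\ref{bsde}) has a unique solution with bounded $Y$, the comparison theorem holds, and $\|Z\|$ is bounded in terms of $\|\xi\|_\infty,\alpha,c,T$; see \cite{kob,be}. By (B1) this solution extends to a measure solution, as was shown in \cite{aip}, Theorem 1.1. The following scheme is that of \cite{aip}, Section 3.

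\begin{defi}
Let $\theta^0=0$. Given $\theta^n$, let $\Q^n$ be the measure with kernel $\theta^n$, and define $Y^{n+1}$, $Z^{n+1}$, $\theta^{n+1}$ by
\begin{equation}\label{iter}
Y^{n+1}_t=\E^{\Q^n}_t\xi=Y^{n+1}_0+\int_0^tZ^{n+1}_s\,(dW_s-\theta^n_s\,ds),\qquad \theta^{n+1}=g(\cdot,Z^{n+1}).
\end{equation}
We call this the {\em measure iteration}, and say that it {\em converges} if $\|Z^n-Z\|\to0$.
\end{defi}

Bounded martingales are BMO, so by (B1) every step is well defined. Put $D^n=Y^n-Y$ and $V^n=Z^n-Z$. Writing the dynamics of $Y$ under $\Q^n$ gives
\begin{equation}\label{e:D}
D^{n+1}_t=\E^{\Q^n}_t\int_t^TZ\cdot(\theta^n-\theta)\,ds .
\end{equation}
Moreover $dD^{n+1}=V^{n+1}dW^\Q-Z^{n+1}\cdot(\theta^n-\theta)\,dt$ and $D^{n+1}_T=0$. It\^o's formula for $(D^{n+1})^2$ therefore yields, for $n\ge1$,
\begin{equation}\label{e:V}
\E^\Q_\sigma\int_\sigma^T|V^{n+1}|^2ds\le2\alpha\,\E^\Q_\sigma\int_\sigma^T|D^{n+1}|\,|Z^{n+1}|\,|V^n|\,ds .
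\end{equation}
Given $\cF_t$, the relative entropy of $\Q$ with respect to $\Q^n$ is $\frac12\E^\Q_t\int_t^T|\theta^n-\theta|^2ds$. So Pinsker's inequality gives, for $n\ge 1$,
\begin{equation}\label{e:pinsker}
\sup_A|\Q^n(A)-\Q(A)|\le\frac\alpha2\|V^n\|_\Q,\qquad |D^{n+1}|\le\frac{\alpha\ell}2\|V^n\|_\Q .
\end{equation}
Hence convergence of the iteration implies $Y^n\to Y$ uniformly and $\Q^n\to\Q$ in total variation.

Small terminal variables are handled by a contraction argument in the spirit of \cite{tev}.

\begin{pr}\label{pr:small}
Assume (H). If $\alpha\ell\le2/5$, the measure iteration converges.
\end{pr}
\pf Let $b_n=\|V^n\|_\Q$. We have $\|Z^{n+1}\|_\Q\le\ell/2+b_{n+1}$ and $|D^{n+1}|\le\min(\ell,\alpha\ell b_n/2)$. So (\ref{e:V}) gives $b_{n+1}^2\le\frac12(\alpha\ell)^2b_n^2+2\alpha\ell\, b_nb_{n+1}$. It follows that $b_{n+1}\le(1+\sqrt{3/2})\,\alpha\ell\,b_n\le0.9\,b_n$. \epf

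The constant $\pi$ first appears in an a priori bound.

\begin{pr}\label{pr:apriori}
Assume (H). If $\alpha\ell<\pi$, then $\sup_n\|Z^n\|<\infty$.
\end{pr}
\pf After a shift, $|\xi|\le\ell/2$. Choose $\beta\in(\alpha,\pi/\ell)$ and let $h(y)=-\log\cos\beta y$ on $[-\ell/2,\ell/2]$. This function is bounded and nonnegative, and $h''=\beta^2+h'^2$. Under $\prb$ the drift of $h(Y^{n+1})$ is
$$\frac{\beta^2}2|Z^{n+1}|^2+\frac12\big|h'(Y^{n+1})Z^{n+1}-\theta^n\big|^2-\frac12|\theta^n|^2 .$$
Hence $\beta^2\|Z^{n+1}\|^2\le2\|h\|_\infty+\|\theta^n\|^2$. Thus $\beta\|Z^{n+1}\|\le C+\alpha\|Z^n\|$, and $\alpha<\beta$. \epf

\begin{thm}\label{thm:uc}
Assume (H) with $g$ deterministic. Let $\xi=\Phi(W)$, where $\Phi$ is bounded and uniformly continuous on $C([0,T];\R^d)$. If $\alpha\ell<\pi$, the measure iteration converges, and $\|Z^n-Z\|^{1/n}\to0$.
\end{thm}
\pf We first show that
\begin{equation}\label{e:slice}
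\lim_{h\to0}\ \sup_t\|Z1_{[t,t+h]}\|=0 .
\end{equation}
Approximate $\Phi$ uniformly within $\eps_k\to0$ by bounded Lipschitz functionals. Let $(Y^{(k)},Z^{(k)})$ be the corresponding solutions. For a deterministic locally Lipschitz generator and a Lipschitz terminal functional the control process is bounded (Cheridito, Nam \cite{cn}; see also \cite{be}). So each $Z^{(k)}$ satisfies (\ref{e:slice}). By comparison, $|Y-Y^{(k)}|\le\eps_k$. It\^o's formula for $(Y-Y^{(k)})^2$ and the uniform bound on $\|Z^{(k)}\|$ then give $\|Z-Z^{(k)}\|^2\le C\eps_k$. This proves (\ref{e:slice}).

By Proposition \ref{pr:apriori} and (B1), the BMO norms under $\prb$, $\Q$ and all $\Q^n$ are uniformly equivalent. Given $\eps>0$, choose $m$ such that $\|Z1_{[t_j,t_{j+1}]}\|\le\eps$ for the points $t_j=jT/m$. Let $b_{n,j}=\|V^n1_{[t_j,T]}\|$. Splitting the integral in (\ref{e:D}) at $t_{j+1}$, we find $|D^{n+1}|\le C(\eps b_{n,j}+b_{n,j+1})$ on $[t_j,T]$. Then (\ref{e:V}) and Proposition \ref{pr:apriori} give
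$$b_{n+1,j}^2\le C(\eps\, b_{n,j}+b_{n,j+1})\,b_{n,j},$$
with $C$ independent of $n$, $j$ and $\eps$. For any $\eta>0$ and $\eps$ small enough it follows that $b_{n+1,j}\le\eta\, b_{n,j}+C_\eta b_{n,j+1}$. Since $b_{n,m}=0$, backward induction in $j$ gives $b_{n,0}=O(n^m\eta^n)$. \epf

\section{Convergence and divergence for the purely quadratic generator}\label{s2}

In this section and the next we take
$$g(z)=\alpha z,\qquad f(z)=\alpha|z|^2,$$
so that $Y_t=\frac1{2\alpha}\log\E_te^{2\alpha\xi}$. Here we may allow $T=\infty$. The deterministic time change of \cite{aip}, Lemma 2.2, carries both the equation and the iteration to the horizon $1$. Multiplying $\xi$ by $2\alpha$ reduces everything to $\alpha=\frac12$, without changing the measures. We use this normalization in the proofs of this section. The critical oscillation is then $\ell=2\pi$.

\subsection{A sharp inequality}

Let $O\subset\R^d$ be a bounded connected open set with $C^\infty$ boundary.

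\begin{thm}\label{thm:ineq}
Let $a,\delta,u,v\in C^1(\overline O)$ with $a>0$ and $|u|,|v|\le\ell/2$. Suppose that
$$\dv(a\nabla u)=\dv(ae^\delta\nabla v)=0\ \mbox{ weakly in }O,\qquad u=v,\quad\delta=0\ \mbox{ on }\partial O .$$
Then
\begin{equation}\label{e:ineq}
\int_Oa\,|\nabla(v-u)|^2\le\Big(\frac{\ell}{2\pi}\Big)^2\int_Oa\,|\nabla\delta|^2 .
\end{equation}
If $\ell=2\pi$, $u$ is not constant and equality holds, then there are $c_1,c_2\in\C$ such that
\begin{equation}\label{e:equality}
\exp\Big(\frac{\delta+i(v-u)}2\Big)=c_1+c_2e^{-iu}\quad\mbox{in }O.
\end{equation}
\end{thm}
\pf Fix $\beta\in(0,\pi/\ell)$. Put $x=\beta u$, $y=\beta v$, $\rho=\delta/2$, and denote the gradients of these functions by $p,q,r$. The cosines of $x$ and $y$ are bounded away from $0$. Let
$$\phi=e^\rho\cos y,\qquad \chi=e^{-2\rho}\tan y+\tan y-\frac{2\sin x}{\phi}.$$
On $\partial O$ we have $\rho=0$ and $x=y$, so $\chi$ vanishes there. Introduce the vectors
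$$A=\nabla\log\phi=r-q\tan y,\qquad B=\phi\,\nabla\tan y=\frac{e^\rho q}{\cos y},$$
$$G=p\cos x-A\sin x=\phi\,\nabla\frac{\sin x}{\phi},\qquad H=p\sin x+A\cos x=\cos x\,\nabla\log\frac{\phi}{\cos x}.$$
Since $e^{2\rho}q=\phi B$, the three terms of $\chi$ contribute
\begin{align*}
e^{2\rho}q\cdot\nabla(e^{-2\rho}\tan y)&=(1+\tan^2y)|q|^2-2\,q\cdot r\tan y=|A|^2+|q|^2-|r|^2,\\
e^{2\rho}q\cdot\nabla\tan y&=|B|^2,\\
e^{2\rho}q\cdot\nabla(-2\sin x/\phi)&=-2B\cdot G .
\end{align*}
Also $|p|^2+|A|^2=|G|^2+|H|^2$. Adding up, we obtain the pointwise identity
\begin{equation}\label{e:identity}
|r|^2+|p|^2-|q|^2+e^{2\rho}q\cdot\nabla\chi=|H|^2+|B-G|^2 .
\end{equation}
Multiply by $a$ and integrate. The term containing $\chi$ disappears by the equation for $v$. The equation for $u$, tested with $y-x$, gives $\int a\,p\cdot(q-p)=0$, and hence $\int a(|q|^2-|p|^2)=\int a|q-p|^2$. Therefore
\begin{equation}\label{e:deficit}
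\frac14\int_Oa|\nabla\delta|^2-\beta^2\int_Oa|\nabla(v-u)|^2=\int_Oa\big(|H|^2+|B-G|^2\big)\ge0 .
\end{equation}
Letting $\beta\uparrow\pi/\ell$ proves (\ref{e:ineq}).

Now let $\ell=2\pi$, let $u$ be non-constant, and assume equality. The common boundary values are not constant, so the strong maximum principle gives $|u|,|v|<\pi$ in $O$. Thus all the above quantities are defined in $O$ for $\beta=\frac12$. By Fatou's lemma in (\ref{e:deficit}) they satisfy $H=0$ and $B=G$. Since $O$ is connected, this means that $\phi=s\cos x$ and $\tan y=\phi^{-1}\sin x+k$ with constants $s,k$. Consequently
$$e^{\rho+iy}=\phi\,(1+i\tan y)=s(1+ik)\cos x+i\sin x .$$
Dividing by $e^{ix}$ gives (\ref{e:equality}). \epf

\noindent{\bf Remark:} For $O=(-\pi,\pi)$, $a=1$ and $u(t)=t$, the function $w=v'$ is a multiple of $e^{-\delta}$ with mean $1$. Then (\ref{e:ineq}) reads $\int(w-1)^2\le\int(w'/w)^2$. Written for $\sqrt w$ as a function of $v$, this is the inequality of \cite{ehl}. The choice $\delta=\eps\sin t$ with $\eps\to0$ shows that the constant is optimal.

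\subsection{Terminal variables given by exit positions}

Let $\varphi\in C^\infty(\overline O)$ have oscillation $\ell>0$ on $\partial O$. Put $u_0=0$ and define
\begin{equation}\label{e:frozen}
\dv(e^{u_n}\nabla u_{n+1})=0\ \mbox{ in }O,\qquad u_{n+1}=\varphi\ \mbox{ on }\partial O .
\end{equation}
This is the frozen coefficient iteration for the problem $\dv(e^u\nabla u)=0$, $u=\varphi$ on $\partial O$. The unique solution $u$ of that problem is the logarithm of the harmonic extension of $e^\varphi$.

\begin{lem}\label{lem:pde}
The sequence $(u_n)$ is relatively compact in $C^2(\overline O)$. If $\ell\le2\pi$, it converges to $u$.
\end{lem}
\pf Each $u_n$ is smooth on $\overline O$, and for $n\ge1$ it lies between the extreme boundary values of $\varphi$. So the coefficients in (\ref{e:frozen}) are bounded above and below uniformly in $n$. The De Giorgi--Nash estimate bounds $(u_n)$ in some $C^\gamma(\overline O)$. Two applications of Schauder estimates then bound it in $C^{1,\gamma}(\overline O)$ and in $C^{2,\gamma}(\overline O)$; see \cite{gt}, Theorems 8.29, 8.33 and 6.6. This proves compactness.

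We may assume $|\varphi|\le\ell/2$ on $\partial O$. Let $J(w)=\int_Oe^u|\nabla(w-u)|^2$. For $n\ge1$, Theorem \ref{thm:ineq} with $a=e^u$, $\delta=u_n-u$ and $v=u_{n+1}$ gives
\begin{equation}\label{e:contract}
J(u_{n+1})\le(\ell/2\pi)^2J(u_n).
\end{equation}
By compactness it suffices to show $J(u_n)\to0$. This is clear if $\ell<2\pi$.

Let $\ell=2\pi$. Then $J(u_n)$ decreases to a limit $J_*$. Along a subsequence, $(u_n,u_{n+1},u_{n+2})$ converges in $C^2$ to some $(u+\delta_0,u+\delta_1,u+\delta_2)$, and $J=J_*$ at all three limits. So equality holds in (\ref{e:ineq}) for the two pairs $(\delta,v)=(\delta_0,u+\delta_1)$ and $(\delta_1,u+\delta_2)$. Divide (\ref{e:equality}) by its complex conjugate for the first pair, and multiply it by its conjugate for the second. This gives rational functions $R_1,R_2$ with
$$e^{i\delta_1}=R_1(e^{iu}),\qquad e^{\delta_1}=R_2(e^{iu}).$$
Since $u(O)$ is a nontrivial interval, $R_1'/R_1=iR_2'/R_2$ holds on an arc of the unit circle, hence identically. The residues of both logarithmic derivatives are integers, so they all vanish. Thus $R_2$ is constant, and so is $\delta_1$. As $\delta_1=0$ on $\partial O$, we get $J_*=0$. \epf

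\begin{thm}\label{thm:exit}
Let $x_0\in O$, let $\tau$ be the exit time of $X=x_0+W$ from $O$, and let $\xi=\varphi(X_\tau)$. If $\alpha\ell\le\pi$, the measure iteration converges.
\end{thm}
\pf Let $\alpha=\frac12$. Suppose that $\theta^n=\frac12\nabla u_n(X)1_{[0,\tau]}$, which is true for $n=0$. Equation (\ref{e:frozen}) says that $\Delta u_{n+1}+\nabla u_n\cdot\nabla u_{n+1}=0$. So $u_{n+1}(X_{\cdot\wedge\tau})$ is a bounded $\Q^n$-martingale with terminal value $\xi$, and therefore $Z^{n+1}=\nabla u_{n+1}(X)1_{[0,\tau]}$. Likewise $Z=\nabla u(X)1_{[0,\tau]}$. Mean exit times from $O$ are bounded, so $\|1_{[0,\tau]}\|<\infty$. The claim now follows from Lemma \ref{lem:pde}. \epf

\subsection{Terminal variables with two values}

We now take $O=(0,1)$, $\varphi(0)=0$ and $\varphi(1)=\ell$, so that $u(x)=\log(1+(e^\ell-1)x)$. Linear instability of $u$ would not prove divergence, because the sequence $(u_n)$ might lie on the stable manifold. We exclude this by counting sign changes, in the manner of the Sturm--Hurwitz theorem.

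\begin{lem}\label{lem:div}
If $\ell>2\pi$, then $u$ is not an accumulation point of $(u_n)$.
\end{lem}
\pf Constants may depend on $\ell$ but not on $n$. We use $y=u(x)\in[0,\ell]$ as the variable. For $n\ge1$ put $\delta_n(y)=u_n(x)-y$ and $\psi_n=\delta_n'$. Since $\delta_n(0)=\delta_n(\ell)=0$, we may regard $\delta_n$ as a continuous function on the circle $\R/\ell\mathbb Z$. It satisfies $|\delta_n|\le\ell$. By (\ref{e:frozen}), $u_{n+1}'/u'$ is a multiple of $e^{u-u_n}$. Therefore
\begin{equation}\label{e:rec}
1+\psi_{n+1}=\frac{e^{-\delta_n}}{\langle e^{-\delta_n}\rangle},\qquad\psi_{n+1}'=-(1+\psi_{n+1})\psi_n,
\end{equation}
where $\langle\cdot\rangle$ is the mean over the circle. In particular $(\psi_n)_{n\ge4}$ is bounded in $C^2$ of the circle. Let
$$F_n=\Big|\int_0^\ell\psi_n(y)e^{-2\pi iy/\ell}dy\Big|=\frac{2\pi}\ell\Big|\int_0^\ell\delta_n(y)e^{-2\pi iy/\ell}dy\Big| .$$
It suffices to show that $\inf_{n\ge4}F_n>0$.

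{\em Step 1: sign changes.} Call a function on the circle unimodal if it is monotone on each of two complementary arcs. The function $\delta_1(y)=\ell(e^y-1)/(e^\ell-1)-y$ is strictly convex on $[0,\ell]$, hence unimodal and non-constant. Suppose $\delta_n$ has these two properties. By (\ref{e:rec}), $\psi_{n+1}$ is then nonnegative on one arc, nonpositive on the complementary arc, and not identically zero. So $\delta_{n+1}$ has the same two properties.

{\em Step 2: $F_n$ controls $\psi_n$.} Let $n\ge4$ and $\psi=\psi_n$. Because of the $C^2$ bound, $|\psi|\ge\frac12\|\psi\|_\infty$ on an arc of length $C^{-1}\|\psi\|_\infty^{1/2}$. Hence $\|\psi\|_\infty\le C\|\psi\|_1^{2/3}$.

By Step 1 there is a function $k(y)=\cos(2\pi(y-y_0)/\ell)-k_0$ with $k\psi\ge0$. Since $\psi$ has mean zero,
$$\int|k||\psi|=\int k\psi\le F_n .$$
The set $\{|k|<\eta\}$ has length at most $C\sqrt\eta$, uniformly in $y_0$ and $k_0$. Choose $\eta$ such that $C\sqrt\eta\,\|\psi\|_\infty=\frac12\|\psi\|_1$. Then
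$$F_n\ge\frac\eta2\|\psi\|_1\ge C^{-1}\frac{\|\psi\|_1^3}{\|\psi\|_\infty^2}\ge C^{-1}\|\psi\|_1^{5/3}.$$
Thus $F_n>0$, and
\begin{equation}\label{e:control}
\|\psi_n\|_1\le CF_n^{3/5},\qquad\|\psi_n\|_\infty\le CF_n^{2/5}.
\end{equation}

{\em Step 3: $F_n$ stays away from zero.} We have $\|\delta_n\|_\infty\le\|\psi_n\|_1$. So (\ref{e:rec}) gives $\psi_{n+1}=\langle\delta_n\rangle-\delta_n+O(\|\psi_n\|_1^2)$, uniformly on the circle. With (\ref{e:control}) we obtain
$$F_{n+1}\ge\frac{\ell}{2\pi}F_n-CF_n^{6/5}.$$
As $\ell>2\pi$, there is $\eps>0$ such that $F_n\le\eps$ implies $F_{n+1}\ge F_n$.

On the other hand, $\delta_n$ differs from $-\log(1+\psi_{n+1})$ by a constant, and $1+\psi_{n+1}\ge e^{-2\ell}$. Hence $F_n\le C\|\psi_{n+1}\|_\infty\le CF_{n+1}^{2/5}$. So $F_n>\eps$ implies $F_{n+1}\ge(\eps/C)^{5/2}$. By induction, $F_n\ge\min(F_4,(\eps/C)^{5/2})$ for all $n\ge4$. \epf

\begin{thm}\label{thm:two}
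Let $\xi$ be any $\cF_T$-measurable variable taking two values, each with positive probability. Let $\ell$ be their distance.
\begin{itemize}
\item[(a)] If $\alpha\ell\le\pi$, the measure iteration converges.
\item[(b)] If $\alpha\ell>\pi$, the sequence $(\Q^n)$ is relatively compact in total variation but does not converge. The measure solution $\Q$ is not one of its accumulation points.
\end{itemize}
\end{thm}
\pf We may take $\alpha=\frac12$ and $\xi=\ell1_A$. Let $M_t=\prb(A|\cF_t)=M_0+\int_0^tU\,dW$, and note that $\|U\|<\infty$. Suppose that $\theta^n=\frac12u_n'(M)U$, which is true for $n=0$. Since $u_{n+1}''+u_n'u_{n+1}'=0$, the process $u_{n+1}(M)$ is a bounded $\Q^n$-martingale with terminal value $\xi$. By induction,
$$Y^n=u_n(M),\qquad Z^n=u_n'(M)U\qquad(n\ge1).$$
Likewise $Z=u'(M)U$. So (a) follows from Lemma \ref{lem:pde}.

For $w\in C^2[0,1]$ with $w(0)=0$, let $\Q_w$ be the measure with kernel $\frac12w'(M)U$. Then $\Q^n=\Q_{u_n}$ and $\Q=\Q_u$. By Scheff\'e's lemma, $w\mapsto\Q_w$ is continuous in total variation.

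This map is also injective. Indeed, $\Q_w=\Q_{\tilde w}$ implies $\int(w'-\tilde w')^2(M)\,d\langle M\rangle=0$. The expected local time of $M$ at $x\in(0,1)$ is $\E|M_T-x|-|M_0-x|>0$. So the occupation formula gives $w'=\tilde w'$.

By Lemmas \ref{lem:pde} and \ref{lem:div}, $(\Q^n)$ is thus relatively compact and stays away from $\Q$. If it converged, $(u_n)$ would converge in $C^2$. The limit would be a fixed point of (\ref{e:frozen}), hence equal to $u$, which contradicts Lemma \ref{lem:div}. \epf

\section{Stability near the solution for arbitrary bounded terminal condition}\label{s3}

Let $f(z)=\alpha|z|^2$ and let $\xi$ be any bounded variable. We embed the measure iteration into the family of linear schemes
\begin{equation}\label{e:kappa}
Y^{n+1}_t=\xi+\alpha\int_t^T\big(\kappa\,Z^n\cdot Z^{n+1}+(1-\kappa)|Z^n|^2\big)ds-\int_t^TZ^{n+1}dW,\qquad\kappa\in\R .
\end{equation}
The choice $\kappa=0$ is Picard's iteration, $\kappa=1$ is (\ref{iter}), and $\kappa=2$ is Newton's method, or policy iteration. If $\|Z^n\|<\infty$, then by (B1) there is a unique solution with $Y^{n+1}$ bounded and $\|Z^{n+1}\|<\infty$.

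We call the scheme {\em stable} at $\xi$ if $\|Z^n-Z\|\le Cq^n\|Z^0-Z\|$ for all $Z^0$ near $Z$, with constants $C$ and $q<1$. We call it {\em unstable} if some neighbourhood of $Z$ is left by orbits starting arbitrarily close to $Z$.

The decisive quantity is Kazamaki's critical exponent \cite{kaz} of the $\Q$-martingale $Y$,
$$b(\xi)=\sup\Big\{\beta\ge0:\ \sup_\sigma\Big\|\E^\Q_\sigma\exp\Big(\frac{\beta^2}2\int_\sigma^T|Z|^2ds\Big)\Big\|_\infty<\infty\Big\}.$$

\begin{lem}\label{lem:b}
We have $b(\xi)\ge\pi/\ell$, with equality if $\xi$ takes two values.
\end{lem}
\pf Let $|\xi|\le\ell/2$. The process $\cos(\beta Y)\exp(\frac12\beta^2\langle Y\rangle)$ is a local $\Q$-martingale. For $\beta<\pi/\ell$ it is positive, hence a supermartingale. This bounds the conditional expectation above by $1/\cos(\beta\ell/2)$. If $\xi=\pm\ell/2$ and $\beta=\pi/\ell$, the process starts at a positive value and ends at $0$. So it has no integrable majorant, and $\E^\Q\exp(\frac12\beta^2\langle Y\rangle_T)=\infty$. \epf

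Let $\cB$ be the Banach space of $\C^d$-valued predictable processes with $\|U\|_\Q<\infty$. For $U,V\in\cB$ define $[U,V]$ by
$$\int_0^TU\cdot V\,ds=\mbox{const}+\int_0^T[U,V]\,dW^\Q ,$$
where the dot is the bilinear product. By (B2), $\|[U,V]\|_\Q\le\sqrt2\,\|U\|_\Q\|V\|_\Q$. Let $K=[Z,\cdot\,]$.

Schachermayer \cite{sch} and Delbaen, Tang \cite{dt} used complex exponential martingales to relate the spectral radius of stochastic integral operators to exponential moments of the quadratic variation. We use the same device. Because $Y$ is bounded, it yields the whole spectrum of $K$.

\begin{pr}\label{pr:spectrum}
For $\nu\in\C$, the operator $I-\nu K$ is invertible on $\cB$ if and only if $-\re(\nu^2)<b(\xi)^2$.
\end{pr}
\pf All expectations are taken under $\Q$. Let $\Gamma=\exp(\nu(Y-Y_0)-\frac12\nu^2\langle Y\rangle)$ and $\lambda=-\re(\nu^2)$. For $t\le s$,
\begin{equation}\label{e:gamma}
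e^{-|\nu|\ell}\le\Big|\frac{\Gamma_s}{\Gamma_t}\Big|\exp\Big(-\frac\lambda2\int_t^s|Z|^2dr\Big)\le e^{|\nu|\ell}.
\end{equation}
We shall twice use the following observation. If $D$ is bounded, $U\in\cB$ and
\begin{equation}\label{e:lin}
dD=V\,dW^\Q-\nu Z\cdot(U+V)\,dt,
\end{equation}
then $V\in\cB$. This follows from It\^o's formula for $|D|^2$, localization and Young's inequality. Note also that an It\^o process $D$ has dynamics of the form (\ref{e:lin}) if and only if $\Gamma D+\nu\int\Gamma\,Z\cdot U\,ds$ is a local martingale.

Let $\lambda<b(\xi)^2$ and $U\in\cB$. For $V\in\cB$, the equation $(I-\nu K)(U+V)=U$ holds if and only if (\ref{e:lin}) has a bounded solution with $D_T=0$. By (\ref{e:gamma}) there is $p>1$ with $\E_t\sup_{s\ge t}|\Gamma_s/\Gamma_t|^p\le C$. Together with (B2), this shows that for bounded $D$ the local martingale above has an integrable majorant. So the only possible solution is
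$$D_t=\nu\,\E_t\int_t^T\frac{\Gamma_s}{\Gamma_t}\,Z_s\cdot U_s\,ds .$$
This process is bounded by H\"older's inequality and (B2), and it does solve (\ref{e:lin}). Hence $I-\nu K$ is bijective.

Conversely, let $I-\nu K$ be invertible. Put $\tau=T\wedge\inf\{t:\langle Y\rangle_t\ge k\}$ and
$$\eta=|\Gamma_\tau|/\Gamma_\tau,\qquad X_t=\E_t|\Gamma_\tau|\,/\,\Gamma_{t\wedge\tau}.$$
Then $X$ is bounded, it equals $\eta$ from time $\tau$ on, and $dX=V\,dW^\Q-\nu Z\cdot V\,dt$ with $V\in\cB$. So $(I-\nu K)V$ is the integrand in the martingale representation of $\eta$. Its norm is at most $1$, since $|\eta|=1$. Thus $\|V\|_\Q\le C$, with $C$ independent of $k$. It follows that
$$|X_\sigma|\le1+|\nu|\,\E_\sigma\int_\sigma^T|Z||V|\,ds\le C' .$$
Using (\ref{e:gamma}) and letting $k\to\infty$, we obtain $\lambda\le b(\xi)^2$. The same holds for $(1+\eps)\nu$ with small $\eps>0$, because invertibility is an open condition. As $b(\xi)>0$, the inequality is strict. \epf

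\begin{thm}\label{thm:local}
Let $m(\kappa)=(2-\kappa)^2-\frac12(\kappa-1)^2$. The scheme (\ref{e:kappa}) is stable at $\xi$ if $\alpha^2m(\kappa)<b(\xi)^2$, and unstable if $\alpha^2m(\kappa)>b(\xi)^2$.
\end{thm}
\pf Write $V=Z^n-Z$ and $V'=Z^{n+1}-Z$. Rewrite (\ref{e:kappa}) in terms of $W^\Q$ and subtract $Y_t=\xi-\int_t^TZ\,dW^\Q$. This gives
$$V'=\alpha\big((\kappa-1)KV'+(2-\kappa)KV+\kappa[V,V']+(1-\kappa)[V,V]\big).$$
By Proposition \ref{pr:spectrum}, $I-\alpha(\kappa-1)K$ is invertible. Hence $V'=SV+O(\|V\|^2)$ for small $V$, where
$$S=\alpha(2-\kappa)\big(I-\alpha(\kappa-1)K\big)^{-1}K .$$
The operator $I-\mu S$ is invertible exactly when $I-\alpha\zeta K$ is, with $\zeta=\kappa-1+\mu(2-\kappa)$.

We maximize the harmonic function $-\re(\zeta^2)$ over $|\mu|\le1$. On the unit circle, with $s=\re\mu$, it equals
$$(2-\kappa)^2-(\kappa-1)^2-2(\kappa-1)(2-\kappa)s-2(2-\kappa)^2s^2=m(\kappa)-2\Big((2-\kappa)s+\frac{\kappa-1}2\Big)^2 .$$
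So the maximum is at most $m(\kappa)$. If $m(\kappa)>0$, the square vanishes for some $s\in[-1,1]$, and the maximum equals $m(\kappa)$.

By Proposition \ref{pr:spectrum}, the spectral radius of $S$ is therefore less than $1$ in the first case and greater than $1$ in the second. In the first case $V\mapsto V'$ contracts near $0$ in an equivalent norm. In the second we use the principle of linearized instability: if a map of a Banach space has the form $SV+O(\|V\|^2)$ and $S$ has spectral radius greater than $1$, then $0$ is unstable (Henry \cite{henry}, Theorem 5.1.5). \epf

Now $m(1)=1$ and $m(0)=7/2$, and $m(\kappa)\le0$ exactly when $|\kappa-3|\le\sqrt2$. With Lemma \ref{lem:b} we obtain the following.

\begin{co}\label{co:local}
\begin{itemize}
\item[(a)] The measure iteration is stable at every $\xi$ with $\alpha\ell<\pi$. It is unstable at every two-valued $\xi$ with $\alpha\ell>\pi$.
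\item[(b)] The same holds for Picard's iteration with $\pi\sqrt{2/7}$ in place of $\pi$.
\item[(c)] The scheme (\ref{e:kappa}) is stable at every bounded $\xi$ if and only if $|\kappa-3|\le\sqrt2$.
\end{itemize}
\end{co}

\noindent{\bf Remark:} By (b), the smallness condition in the contraction argument of \cite{tev} cannot be removed by choosing an equivalent norm on BMO, even in a neighbourhood of the solution.

\section{The construction of measure solutions for large and unbounded terminal conditions}\label{s4}

We return to Assumption (H) and a finite horizon. Theorem \ref{thm:two} shows that the iteration has to be modified if it is to work for all terminal variables. Let $\Pi_R$ be the projection onto the closed ball of radius $R$ in $\R^d$. The {\em restrained iteration} is (\ref{iter}) with
$$\theta^n=g(\cdot,\Pi_{R_n}Z^n),\qquad R_n=(\log(n+2))^{1/3},\qquad n\ge1 .$$
Each step still consists of one conditioning, one martingale representation and one change of measure. The kernels are bounded, so the scheme is well defined for $\xi\in L^2(\prb)$. Truncating a quadratic generator at a fixed level is a familiar device, see Imkeller, dos Reis \cite{idr}. What we need here is that the level can be raised during the iteration.

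\begin{thm}\label{thm:restrained}
Assume (H) and one of the following conditions.
\begin{itemize}
\item[(i)] $\xi$ is bounded.
\item[(ii)] $f$ is convex in $z$, $\xi\in L^2(\prb)$, and $\E e^{\gamma\xi}<\infty$ for some $\gamma>2\alpha$. If $c=0$, then $\gamma=2\alpha$ suffices.
\end{itemize}
Then there is a solution $(Y,Z)$ of (\ref{bsde}) such that the restrained iteration satisfies
\begin{equation}\label{e:conv}
\sup_t|Y^n_t-Y_t|+\int_0^T|Z^n-Z|^2ds\to0\quad\mbox{in probability}.
\end{equation}
In case (i) it is the bounded solution. In case (ii) it is the smallest solution with $\sup_tY_t^-\in L^2(\prb)$. Whenever it extends to a measure solution $(Y,Z,\Q)$, we have $\Q^n\to\Q$ in total variation.
\end{thm}
\pf {\em Step 1: the iterates follow the truncated equations.} For $R\ge1$ let $f_R(z)=z\cdot g(\Pi_Rz)$. We have
$$|z|\,|\Pi_Rz''-\Pi_Rz|\le2R\,|z''-z| .$$
This is clear for $|z|\le R$. For $|z|>R$ and $m=|z''|\vee R$, the left side is $R\,\big|\frac{|z|}{m}z''-z\big|$, which is at most $R(|z''-z|+||z|-m|)$. Consequently there is a constant $C_0$ with
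\begin{equation}\label{e:lip}
|z'\cdot g(\Pi_Rz'')-f_R(z)|\le C_0R\,(|z'-z|+|z''-z|).
\end{equation}
In particular $f_R$ is Lipschitz. Let $(\bar Y^n,\bar Z^n)$ be the square integrable solution of the BSDE with generator $f_{R_n}$. It satisfies $\E\int|\bar Z^n|^2ds\le Ce^{CR_n^2}=n^{o(1)}$, see \cite{epq}.

Put $\lambda_n=(5C_0R_n)^2$ and $|V|_n^2=\E\int_0^Te^{\lambda_ns}|V_s|^2ds$. If a square integrable process satisfies $dD=V\,dW-\gamma_t\,dt$ and $D_T=0$, then It\^o's formula for $e^{\lambda_nt}D_t^2$ gives
\begin{equation}\label{e:weighted}
|V|_n\le\lambda_n^{-1/2}|\gamma_\cdot|_n .
\end{equation}
Let $e_n=|Z^n-\bar Z^n|_n$. Applying (\ref{e:weighted}) and (\ref{e:lip}) to $Y^{n+1}-\bar Y^n$, we get $|Z^{n+1}-\bar Z^n|_n\le e_n/4$. Next apply them to $\bar Y^{n+1}-\bar Y^n$, using $|f_{R_{n+1}}(z)-f_{R_n}(z)|\le\alpha(R_{n+1}-R_n)|z|$. This gives
$$|\bar Z^{n+1}-\bar Z^n|_n\le C(R_{n+1}-R_n)|\bar Z^{n+1}|_n\le n^{-1+o(1)} .$$
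Since $\lambda_{n+1}-\lambda_n\to0$, we have $|\cdot|_{n+1}\le2|\cdot|_n$ for large $n$. Thus $e_{n+1}\le e_n/2+n^{-1+o(1)}$, and so $e_n\le n^{-1+o(1)}$. Doob's inequality and (\ref{e:lip}) then give $\E\sup_t|Y^{n+1}_t-\bar Y^n_t|^2\le CR_n^2e_n^2\to0$. It remains to prove (\ref{e:conv}) for $(\bar Y^n,\bar Z^n)$.

{\em Step 2: case (i).} Here $|\bar Y^n|\le\|\xi\|_\infty$. Uniformly in $R$ we have
$$|f_R(z)-f_R(z')|\le C(1+|z|+|z'|)|z-z'|,$$
so $\|\bar Z^n\|$ is bounded. By linearization,
$$\bar Y^n_t-Y_t=\E_t^{\prb_n}\int_t^T(f_{R_n}-f)(s,Z_s)\,ds,$$
where the measures $\prb_n$ have kernels bounded in BMO. The integrand is at most $\alpha|Z|^21_{\{|Z|>R_n\}}$ in modulus. By (B1), (B2) and Doob's inequality, $\sup_t|\bar Y^n_t-Y_t|\to0$ in every $L^p$, $p<\infty$. It\^o's formula for $(\bar Y^n-Y)^2$ and (B2) then give $\E\int|\bar Z^n-Z|^2ds\to0$.

{\em Step 3: case (ii).} For $|z|>R$ we have $f_R(z)=\frac{|z|}Rf(Rz/|z|)$. Since $f$ is convex and $f(0)=0$, the generators $f_R$ increase to $f$. So $\bar Y^n$ increases with $n$. Moreover $f_R\le C+\frac\gamma2|z|^2$, which gives
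$$\bar Y^1_t\le\bar Y^n_t\le CT+\frac1\gamma\log\E_te^{\gamma\xi}.$$
For bounded $\xi$ the upper bound holds because $\exp(\gamma(\bar Y^n_t+Ct))$ is a submartingale. The general case follows by truncating $\xi$.

Both bounds are continuous processes. Stop when one of them reaches modulus $k$; these stopping times equal $T$ for large $k$, almost surely. Up to each of them we apply the monotone stability theorem of \cite{kob}, localized as in \cite{bh}. It states that a uniformly bounded monotone sequence of solutions, with locally uniformly convergent generators of uniformly quadratic growth, converges to a solution of the limiting equation, uniformly in $Y$ and in $L^2$ in $Z$. This yields a solution $(Y,Z)$ of (\ref{bsde}) for which (\ref{e:conv}) holds, and $Y\ge\bar Y^1$.

Let $Y'$ be another solution with $\sup_t(Y'_t)^-\in L^2$. Since $f\ge f_{R_n}$, the process $Y'-\bar Y^n$ is a local supermartingale under a measure with bounded kernel. It has an integrable lower bound and terminal value $0$. So $Y'\ge\bar Y^n$, and therefore $Y'\ge Y$.

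{\em Step 4: the measures.} By (\ref{e:conv}), $\int|\theta^n-g(\cdot,Z)|^2ds\to0$ in probability. So the densities of the $\Q^n$ converge in probability to $\mathcal E(\int g(\cdot,Z)\,dW)_T$. If this is the density of a probability measure $\Q$, Scheff\'e's lemma gives convergence in total variation. \epf

\noindent{\bf Remark:} In case (i) the limit always extends to a measure solution. For $f(z)=\alpha z^2$ and unbounded $\xi$, it does so under the hypotheses of Theorems 2.1 and 2.2 in \cite{aip}.

\end{document}
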